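\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\D{\mathbf{D}}
\def\U{\mathbf{U}}
\def\I{\mathbf{I}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\zero{\mathbf{0}}
\def\bxi{\boldsymbol{\xi}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Restricted Isometry Property for Modulated Unit-Norm Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Gan, Sun and Ling established the restricted isometry property (RIP) for the product of a unit-norm tight frame, a random diagonal matrix and a matrix with orthonormal columns. Their argument rests on the Krahmer--Mendelson--Rauhut bound for suprema of chaos processes. In this paper, we derive their theorem from scalar inequalities, with the same hypotheses, number of measurements and failure probability. We observe that the diagonal and off-diagonal parts of the distortion have subgaussian increments once they are divided by one plus the sum of their own suprema. A single union bound then completes the proof. A variant of the argument also removes one logarithm of the sparsity from the number of measurements.
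\end{abstract}

\section{Introduction}
Compressed sensing (CS) asks for the recovery of a vector $\x\in\C^n$ with at most $s$ non-zero entries from $m<n$ measurements
\begin{align*}
\y=\A\x+\bw,
\end{align*}
where $\bw$ is noise. The restricted isometry property (RIP) of $\A$ \cite{CT} is the usual way to certify that all such vectors can be recovered stably. It is easy to verify when $\A$ has independent entries, and much harder for the structured matrices that sampling hardware can realize.

Zhang, Gan, Sun and Ling \cite{ZGSL} noticed that many structured models, the random demodulator \cite{TLDRB} among them, factor as $\A=\U\D\B$. Here $\U$ is a unit-norm tight frame (UTF), $\D$ is an $N\times N$ random diagonal matrix and $\B$ has orthonormal columns. If the entries of $\B$ are $\mathcal{O}(N^{-1/2})$, their main theorem gives the RIP with $m=\mathcal{O}(s\log^2s\log^2N)$ rows. Its proof raises two questions.
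\begin{enumerate}
\item The probabilistic work is done by a general theorem on suprema of chaos processes \cite{KMR}, which has substantial prerequisites of its own. Can the RIP be reached directly from inequalities for scalar random variables?
\item Would a direct argument lose anything in the number of measurements, the failure probability or the class of admissible distributions?
\end{enumerate}

In this paper, we give a direct argument that loses nothing. The obstacle to such an argument is that $\|\A\x\|_2^2-\|\x\|_2^2$ is quadratic in the random variables, so its increments have tails that are too heavy. We remove the obstacle by a random normalization. Three short lemmas and a union bound then prove the theorem. With a different choice of approximating points, the same argument reduces $\log^2s$ to $\log s$.

\subsection{Organization of the Paper}
Section \ref{sec:review} describes the existing proofs. Section \ref{sec:main} states the theorem, explains the new proof and gives the tighter bound. Section \ref{sec:conclusion} concludes. The complete proof of the main theorem is Appendix \ref{app:main}. Appendix \ref{app:tight} is needed only for the tighter bound.

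\subsection{Notations and Preliminaries}
Logarithms are natural, $[N]=\{0,\dots,N-1\}$ and $\langle\bu,\bv\rangle=\sum_k u_k\overline{v_k}$. For $S\subset[N]$, the vector $\bu_S$ agrees with $\bu$ on $S$ and is zero elsewhere. The $k$-th column of $\U$ is $\U_k$. The symbol $\lesssim$ hides an absolute constant.

\subsubsection{Coherence parameter}
We put $\mu(\B)=\max_{k,l}|\B_{kl}|$.

\subsubsection{Restricted isometry property}
For $1\le s\le n$, let
\begin{align*}
T=\{\x\in\C^n:\ \|\x\|_2\le1,\ \|\x\|_0\le s\}.
\end{align*}
The restricted isometry constant of $\A$ is $\delta_s=\sup_{\x\in T}\big|\|\A\x\|_2^2-\|\x\|_2^2\big|$.

\subsubsection{Scalar inequalities}
A complex random variable $\xi$ is $r$-subgaussian if $\Prob(|\xi|\ge t)\le2e^{-t^2/(2r^2)}$ for all $t>0$. If also $\E\xi=0$ and $\E|\xi|^2=1$, there is a constant $K>0$, depending only on $r$, such that
\begin{align}
\E\exp(\re(z\xi))&\le e^{K|z|^2} &&\text{for all } z\in\C,\label{eq:mgf1}\\
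\E\exp(a(|\xi|^2-1))&\le e^{Ka^2} &&\text{for all real $a$ with } |a|\le1/K.\label{eq:mgf2}
\end{align}
These are the textbook bounds for the centered subgaussian variable $\re(z\xi)$ and the centered subexponential variable $|\xi|^2-1$ \cite[Lemmas 5.5, 5.14, 5.15]{V}.

We also use two inequalities of Hoeffding \cite{H}. Let $Z,Z_1,\dots,Z_q$ be independent and identically distributed in $[-1,1]$. For $h>0$,
\begin{align}
\Prob\Big(\frac1q\sum_{k=1}^qZ_k>\E Z+h\Big)\le e^{-qh^2/2},\qquad
\log\E e^{hZ}\le h\,\E Z+\frac{h^2}{2}.\label{eq:hoeffding}
\end{align}
Our proofs quote no results other than \eqref{eq:mgf1}--\eqref{eq:hoeffding}.

\section{Review of existing proofs}\label{sec:review}
We recall three approaches to the RIP of structured matrices. The second is the one used in \cite{ZGSL}.

\subsection{Chaining with mixed tails}
A quadratic form in independent subgaussian variables obeys a tail bound that is subgaussian near the mean and only subexponential far from it \cite{RVhw}. Rauhut, Romberg and Tropp \cite{RRT} chained increments of this kind for partial random circulant matrices. The subexponential part led to a requirement of order $(s\log n)^{3/2}$ on $m$.

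\subsection{Suprema of chaos processes}
Krahmer, Mendelson and Rauhut \cite[Theorem 3.1]{KMR} obtained linear dependence on $s$, up to logarithms. They decouple the supremum of the off-diagonal part by means of an independent copy of the random vector. They then run two generic chaining arguments, each conditional on one of the copies. The diagonal part is handled through Gaussian variables and a second decoupling inequality \cite{AG}. The moments of $\sup_T\|\A\x\|_2$ are bounded separately, by a comparison of strong and weak moments that relies on the majorizing measures theorem. Finally, moments are converted to tails.

Dirksen \cite[Theorem 6.5]{D} sharpened this result and simplified its proof, which gives the simplest earlier route known to us. It still bounds all moments of the supremum by generic chaining and converts them to tails. With either version, a $\gamma_2$-functional remains to be estimated. This is the step carried out in \cite{ZGSL}, using Dudley's integral and two covering estimates from \cite{R}.

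\subsection{Randomly subsampled orthogonal systems}
For independently sampled rows, Rudelson and Vershynin \cite{RV} combined Maurey's empirical method \cite{P} with an inequality that bounds the expected distortion in terms of itself. Burstein, Iosevich and Krause \cite{BIK} recently obtained sharper bounds for flat transforms by a descent argument based on relative entropy. These theorems do not cover $\U\D\B$, whose rows are dependent in general. Their methods for approximating sparse vectors do apply, and we use both.

\section{Main results}\label{sec:main}

\subsection{Unit-norm Tight Frames}
A matrix $\U\in\C^{m\times N}$ is a UTF if its columns have unit norm and $\U\U^*=\frac Nm\I$. Thus $m\le N$, and
\begin{align}
\|\U_k\|_2=1\quad(k\in[N]),\qquad \|\U^*\bw\|_2^2=\frac Nm\|\bw\|_2^2\quad(\bw\in\C^m).\label{eq:utf}
\end{align}

\subsection{Main theorem}
\begin{theorem}[Zhang, Gan, Sun and Ling \cite{ZGSL}]\label{thm:main}
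Let $\U\in\C^{m\times N}$ be a UTF and let $\B\in\C^{N\times n}$ satisfy $\B^*\B=\I$. Let $\D=\diag(\bxi)$, where the $N$ entries of $\bxi$ are independent and $r$-subgaussian, with mean zero and variance one. There is a constant $c_1>0$, depending only on $r$, such that if $\delta\in(0,1)$ and
\begin{align}
m\ge c_1\delta^{-2}sN\mu^2(\B)\log^2s\log^2N,\label{eq:m}
\end{align}
then $\A=\U\D\B$ has $\delta_s\le\delta$ with probability at least $1-N^{-(\log N)(\log s)^2}$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The statement in \cite{ZGSL} writes $\tilde n$ for $N$ and uses $\hat n=\max\{N,n\}$, which equals $N$ because $\B^*\B=\I$. The entries of $\bxi$ may be complex, unbounded, asymmetric and differently distributed.

The idea of the proof is as follows. Split the distortion into the parts caused by the frame and by the modulation,
\begin{align}
Q_1(\x)=\|\U\D\B\x\|_2^2-\|\D\B\x\|_2^2,\qquad Q_2(\x)=\|\D\B\x\|_2^2-\|\B\x\|_2^2,\label{eq:Q}
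\end{align}
and set
\begin{align}
\Delta=\sup_T|Q_1|+\sup_T|Q_2|.\label{eq:Delta}
\end{align}
Then $\delta_s\le\Delta<\infty$. Lemma \ref{lem:inc} shows that $Q_1/(1+\Delta)$ and $Q_2/(1+\Delta)$ have purely subgaussian increments. The denominator depends on the whole process, but this does no harm: it enters only as a pointwise upper bound for a conditional variance. A union bound then gives $\Delta\le\frac\delta2(1+\Delta)$ with the required probability, and so $\Delta\le\delta$. Table \ref{tab:compare} lists what this replaces.

\begin{table}[t]
\centering
\caption{Ingredients of the two proofs of Theorem \ref{thm:main}}\label{tab:compare}
\begin{tabular}{|l|l|l|}
\hline
Task & Proof in \cite{ZGSL}, through \cite{KMR} & This paper\\
\hline\hline
Off-diagonal part & Decoupled supremum, two conditional chains & Jensen's inequality for one pair of points\\
\hline
Diagonal part & Gaussian variables, second decoupling theorem & The scalar inequality \eqref{eq:scalar}\\
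\hline
Size of $\sup_T\|\A\x\|_2$ & Strong and weak moments, majorizing measures & No separate estimate\\
\hline
Failure probability & Bounds on all moments, converted to tails & One union bound\\
\hline
Size of $T$ & $\gamma_2$-functional, entropy integral, covering estimates & Sampling, rounding and a finite sum\\
\hline
\end{tabular}
\end{table}

We have not found Lemma \ref{lem:inc} in the literature, but the devices behind it are known. Its closest precursor is the conditional increment bound for the decoupled process in the proof of \cite[Lemma 3.2]{KMR}. Averaging over bipartitions is the standard proof of decoupling \cite{BT,RVhw}, and keeping a random variance in the exponent comes from the theory of self-normalized processes \cite{PKL}. The rest of the proof is classical. Lemma \ref{lem:maurey} is Maurey's argument as used in \cite{RV,R}, Lemma \ref{lem:grid} is the usual net argument for a quadratic form, and the union bound is a finite form of Dudley's chaining \cite{Du}. Bounding the distortion in terms of itself follows \cite{RV,KMR}.

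\subsection{Tighter RIP Bounds}
Lemma \ref{lem:inc} holds for every pair of points of $T$, so we are free to choose other approximations. The entropic descent of \cite{BIK} gives the following bound.

\begin{theorem}\label{thm:tight}
Let $\A$ be as in Theorem \ref{thm:main}, and let $s\ge2$, $\delta\in(0,1)$ and $t\ge0$. There is a constant $c_2>0$, depending only on $r$, such that if
\begin{align*}
m\ge c_2\delta^{-2}sN\mu^2(\B)\big(\log s\log^2N+t\big),
\end{align*}
then $\delta_s\le\delta$ with probability at least $1-e^{-t}$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:tight}.
\end{proof}

The choice $t=\log^2s\log^2N$ returns Theorem \ref{thm:main}. The choice $t=\log s\log^2N$ saves a factor $\log s$ in $m$, with failure probability $N^{-\log N\log s}$. The saving applies to every model of the form $\U\D\B$. For example, the random demodulator has $N=n$ and $\mu^2(\B)=1/n$ \cite{ZGSL}, so $\mathcal{O}(\delta^{-2}s\log s\log^2n)$ measurements suffice for it.

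\section{Conclusion}\label{sec:conclusion}
We proved the RIP of randomly modulated UTFs without the theory of suprema of chaos processes. After a random normalization, the two parts of the distortion are subgaussian processes, and a union bound over $\mathcal{O}(\log s)$ finite sets controls them. This recovers the theorem of \cite{ZGSL} in full. Combined with entropic descent, it also lowers the number of measurements by a factor $\log s$.

\appendices
\section{Proof of the Main Theorem}\label{app:main}
For $s=1$ the stated probability is zero, so we assume $2\le s\le n\le N$. With $Q_1$, $Q_2$ and $\Delta$ as in \eqref{eq:Q} and \eqref{eq:Delta}, put
\begin{align*}
d(\x,\y)=\sqrt{\frac Nm}\,\|\B(\x-\y)\|_\infty,\qquad
\kappa=\mu(\B)\sqrt{\frac{sN}{m}},\qquad
L=\lceil2\log(13N)\rceil.
\end{align*}
We first bound one increment, then construct finite subsets of $T$, and finally take the union bound.

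\subsection{Increment estimate}
\begin{lemma}\label{lem:inc}
For $Q\in\{Q_1,Q_2\}$, $\x,\y\in T$ and $p>0$,
\begin{align*}
\Prob\left(\frac{|Q(\x)-Q(\y)|}{1+\Delta}>12\sqrt{Kp}\;d(\x,\y)\right)\le2e^{-p}.
\end{align*}
\end{lemma}
\begin{proof}
Write $X=Q(\x)-Q(\y)$ and $d=d(\x,\y)$. We may assume $\x\ne\y$, so that $d>0$. It suffices to show that, for all real $\lambda$,
\begin{align}
\E\exp\big(\lambda X-32K\lambda^2d^2(1+\Delta)\big)\le1.\label{eq:exp}
\end{align}
Indeed, take the two values of $\lambda$ with $32K\lambda^2d^2=p$. Markov's inequality then gives $|X|\le\sqrt{32Kp}\,d\,(2+\Delta)$ with probability at least $1-2e^{-p}$, and $2\sqrt{32}<12$.

Let $\bu=\B(\x-\y)$ and $\bv=\B(\x+\y)$. For $\z\in T$, the squared norms of $\B\z$, $\D\B\z$ and $\U\D\B\z$ are at most $1+\Delta$. Hence, for every value of $\bxi$,
\begin{align}
\|\bv\|_2^2,\ \|\D\bv\|_2^2,\ \|\U\D\bv\|_2^2\ \le\ 4(1+\Delta).\label{eq:energy}
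\end{align}

\emph{The case $Q=Q_1$.} Since the columns of $\U$ have unit norm,
\begin{align*}
X=\re\big(\langle\U\D\bu,\U\D\bv\rangle-\langle\D\bu,\D\bv\rangle\big)
=\re\sum_{k\ne l}\xi_ku_k\,\overline{\xi_lv_l}\,\langle\U_k,\U_l\rangle.
\end{align*}
For $S\subset[N]$, let $\bw^S=\U\D\bv_{S^c}$ and
\begin{align*}
X_S=4\re\langle\U\D\bu_S,\bw^S\rangle=\sum_{k\in S}\re(z_k\xi_k),\qquad z_k=4u_k\overline{(\U^*\bw^S)_k}.
\end{align*}
The vector $\bw^S$ and the coefficients $z_k$ depend only on $(\xi_l)_{l\notin S}$, and $\sum_k|z_k|^2\le16d^2\|\bw^S\|_2^2$ by \eqref{eq:utf}. Conditioning on $(\xi_l)_{l\notin S}$ and applying \eqref{eq:mgf1} to each $k\in S$, we get
\begin{align}
\E\exp\big(\lambda X_S-16K\lambda^2d^2\|\bw^S\|_2^2\big)\le1.\label{eq:fixedS}
\end{align}
Let $\E_S$ denote the average over all subsets $S$ of $[N]$. Under this average, each index lies in $S$ independently with probability $1/2$. Expanding the inner products therefore gives
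\begin{align*}
\E_SX_S=X,\qquad
\E_S\|\bw^S\|_2^2=\tfrac14\|\U\D\bv\|_2^2+\tfrac14\|\D\bv\|_2^2\le2(1+\Delta),
\end{align*}
where the last step is \eqref{eq:energy}. Now average \eqref{eq:fixedS} over $S$ and move $\E_S$ into the exponent by Jensen's inequality. This proves \eqref{eq:exp}.

\emph{The case $Q=Q_2$.} For every real $a$,
\begin{align}
\E\exp\big(a(|\xi_k|^2-1)-Ka^2(|\xi_k|^2+1)\big)\le1.\label{eq:scalar}
\end{align}
For $|a|\le1/K$ this follows from \eqref{eq:mgf2}, and for $|a|>1/K$ the exponent is never positive. Take $a_k=\lambda\re(u_k\overline{v_k})$. Then $\sum_ka_k(|\xi_k|^2-1)=\lambda X$. Since $\|\bu\|_\infty\le d$, \eqref{eq:energy} gives
\begin{align*}
\sum_ka_k^2(|\xi_k|^2+1)\le\lambda^2d^2\big(\|\D\bv\|_2^2+\|\bv\|_2^2\big)\le8\lambda^2d^2(1+\Delta).
\end{align*}
By independence, multiplying the inequalities \eqref{eq:scalar} with $a=a_k$ proves \eqref{eq:exp}.
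\end{proof}

\subsection{Covering estimates}
Let $\omega$ range over $\{\pm1,\pm\mathrm{i}\}$, and let $\mathbf{e}_l$ be the standard basis vectors of $\C^n$. Denote by $\cE$ the set of the $4n$ vectors $\sqrt{2s}\,\omega\mathbf{e}_l$, and by $\cF$ the family of the $4N$ real-linear functionals
\begin{align*}
f(\z)=\frac{\re(\omega(\B\z)_k)}{\sqrt{2s}\,\mu(\B)},\qquad k\in[N].
\end{align*}
Every $\x\in T$ has $\sum_l(|\re x_l|+|\im x_l|)\le\sqrt{2s}$, so it lies in the convex hull of $\cE$. Every $f\in\cF$ satisfies $|f|\le1$ on $\cE$, and hence on $T$. Finally, $|z|\le\sqrt2\max_\omega\re(\omega z)$ for $z\in\C$, so
\begin{align}
d(\x,\y)\le2\kappa\max_{f\in\cF}f(\x-\y)\qquad(\x,\y\in\C^n).\label{eq:df}
\end{align}

\begin{lemma}\label{lem:maurey}
There are sets $T_0=\{\zero\},T_1,T_2,\ldots\subset T$ with $|T_j|\le\exp(4^jL^2)$ such that every $\x\in T$ is within $d$-distance $4\kappa2^{-j}$ of a point of $T_j$.
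\end{lemma}
\begin{proof}
For $j=0$, use \eqref{eq:df}. For $j\ge1$, write $\x\in T$ as the mean of a random element of $\cE$, and let $\bar\z$ be the average of $q=4^jL$ independent copies of that element. By \eqref{eq:hoeffding}, the probability that $f(\bar\z-\x)>2^{-j}$ for some $f\in\cF$ is at most $4Ne^{-L/2}<1$. By \eqref{eq:df}, some value of $\bar\z$ thus satisfies $d(\bar\z,\x)\le2\kappa2^{-j}$. Call this value the label of $\x$. There are at most $(4n)^q\le\exp(4^jL^2)$ labels. Form $T_j$ by keeping one point of $T$ for each label that occurs, and apply the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:grid}
There is a set $\cG\subset T$ with $|\cG|\le e^{sL}$ such that $\sup_T|Q|\le2\max_{\cG}|Q|$ for every Hermitian form $Q(\x)=\x^*\mathbf{H}\x$.
\end{lemma}
\begin{proof}
Let $\cG$ consist of the points of $T$ whose entries have real and imaginary parts in $\frac{1}{6\sqrt s}\mathbb{Z}$. Such a point is specified by $s$ positions and $s$ values, so $|\cG|\le(n(13\sqrt s)^2)^s\le e^{sL}$.

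Given $\x\in T$, round its real and imaginary parts toward zero to obtain $\y\in\cG$. Then $\|\x-\y\|_2\le\sqrt2/6<1/4$, and $\y$ vanishes outside the support of $\x$. The principal submatrix of $\mathbf{H}$ on this support has operator norm at most $M=\sup_T|Q|$. Hence
\begin{align*}
|Q(\x)-Q(\y)|=\big|\re\big((\x-\y)^*\mathbf{H}(\x+\y)\big)\big|\le M/2,
\end{align*}
and so $M\le\max_{\cG}|Q|+M/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $t=\log^2s\log^2N$ and $J=\lceil\log_4s\rceil$. Take $T_0,\dots,T_{J-1}$ from Lemma \ref{lem:maurey}, and use $\cG$ in place of $T_J$. For $1\le j\le J$ we have $|T_j|\le\exp(4^jL^2)$, and we can fix for each $\x\in T_j$ a parent in $T_{j-1}$ at distance at most $8\kappa2^{-j}$. None of these choices depends on $\bxi$.

Apply Lemma \ref{lem:inc}, for both $Q_1$ and $Q_2$, to each $\x\in T_j$ and its parent, with $p_j=2\cdot4^jL^2+t$. All the resulting bounds hold outside an event of probability at most
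\begin{align*}
\sum_{j=1}^J4|T_j|e^{-p_j}\le4e^{-t}\sum_{j\ge1}\exp(-4^jL^2)\le e^{-t}=N^{-(\log N)(\log s)^2}.
\end{align*}
Suppose that they hold. Following the parents from any $\x\in\cG$ down to $\zero$, we obtain for $Q\in\{Q_1,Q_2\}$
\begin{align*}
\frac{|Q(\x)|}{1+\Delta}\le96\sqrt K\,\kappa\sum_{j=1}^J2^{-j}\sqrt{p_j}\le96\sqrt K\,\kappa\big(\sqrt2JL+\sqrt t\big).
\end{align*}
Since $J\lesssim\log s$ and $L\lesssim\log N$, Lemma \ref{lem:grid} and \eqref{eq:m} give
\begin{align*}
\frac{\Delta}{1+\Delta}\le C\sqrt K\,\kappa\log s\log N\le C\sqrt{K/c_1}\;\delta
\end{align*}
for an absolute constant $C$. With $c_1=4C^2K$, the right-hand side equals $\delta/2$. Therefore $\delta_s\le\Delta\le\delta/(2-\delta)\le\delta$.
\end{proof}

\section{Proof of the Tighter Bound}\label{app:tight}
We keep the notation of Appendix \ref{app:main}. Lemma \ref{lem:maurey} approximates $\x$ afresh at each scale. The next lemma, which adapts the construction of \cite{BIK}, charges all scales to one entropy budget.

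\begin{lemma}\label{lem:words}
To each $\x\in T$ one can assign words $W_0(\x)=\emptyset,W_1(\x),W_2(\x),\dots$ over the alphabet $\cF\cup\{\#\}$ with the following properties.
\begin{enumerate}
\item[(i)] For $j\ge1$, $W_j(\x)$ consists of $W_{j-1}(\x)$, then zero or more letters of $\cF$, then one $\#$.
\item[(ii)] If $W_j(\x)=W_j(\y)$, then $d(\x,\y)\le4\kappa2^{-j}$.
\item[(iii)] The lengths $\ell_j$ of the words $W_j(\x)$ satisfy $\sum_{j\ge1}4^{-j}\ell_j\le2L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be a probability distribution on $\cE$ with mean $\x$. Start with the empty word and the uniform distribution $\nu$ on $\cE$. In round $j=1,2,\dots$, put $h=2^{-j}$. While some $f\in\cF$ has $f(\x)>\E_\nu f+h$, append one such $f$ to the word and replace $\nu$ by $\nu e^{hf}/\E_\nu e^{hf}$. When no such $f$ remains, append $\#$ and call the word $W_j(\x)$.

The relative entropy $\sum_{\cE}\rho\log(\rho/\nu)$ is always non-negative and is initially at most $\log(4n)$. By \eqref{eq:hoeffding}, each replacement lowers it by
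\begin{align*}
hf(\x)-\log\E_\nu e^{hf}\ge h\big(f(\x)-\E_\nu f\big)-h^2/2>h^2/2.
\end{align*}
So every round ends, which gives (i). Moreover, the numbers $q_j$ of replacements in the rounds satisfy $\sum_j4^{-j}q_j\le2\log(4n)\le L$. Since $\ell_j=\sum_{i=1}^j(q_i+1)$,
\begin{align*}
\sum_{j\ge1}4^{-j}\ell_j=\frac43\sum_{i\ge1}4^{-i}(q_i+1)\le\frac43\Big(L+\frac13\Big)\le2L,
\end{align*}
which is (iii).

As $\cF=-\cF$, after round $j$ we have $|f(\x)-\E_\nu f|\le2^{-j}$ for all $f\in\cF$. This also holds for $j=0$, when $\E_\nu f=0$. The word $W_j(\x)$ determines this $\nu$, so (ii) follows from \eqref{eq:df}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $J=\lceil\log_4s\rceil$. For each word $W$ that occurs in Lemma \ref{lem:words}, fix a point $\z_W\in T$ to which it is assigned, with $\z_\emptyset=\zero$. By (i), a non-empty word $W=W_j(\x)$ determines $j$ and its predecessor $W'=W_{j-1}(\x)$. Apply Lemma \ref{lem:inc}, for both $Q_1$ and $Q_2$, to the following pairs.
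\begin{itemize}
\item Each pair $(\z_W,\z_{W'})$, with $p=2\ell L+t$, where $\ell$ is the length of $W$. Both points have the word $W'$, so their distance is at most $8\kappa2^{-j}$ by (ii).
\item Each pair $(\x,\z_{W_J(\x)})$ with $\x\in\cG$, with $p=2sL+t$. Their distance is at most $4\kappa2^{-J}\le4\kappa/\sqrt s$.
\end{itemize}
There are at most $(4N+1)^\ell\le e^{\ell L}$ words of length $\ell$. Hence all the bounds hold outside an event of probability at most
\begin{align*}
4e^{-t}\Big(\sum_{\ell\ge1}e^{-\ell L}+e^{-sL}\Big)\le e^{-t}.
\end{align*}
Suppose that they hold. For $\x\in\cG$, add them along the path $\x,\z_{W_J(\x)},\dots,\z_{W_0(\x)}=\zero$. By the Cauchy--Schwarz inequality and (iii), for $Q\in\{Q_1,Q_2\}$,
\begin{align*}
\frac{|Q(\x)|}{1+\Delta}\lesssim\sqrt K\,\kappa\Big(\sqrt L+\sqrt t+\sum_{j=1}^J2^{-j}\sqrt{\ell_jL}\Big)\lesssim\sqrt K\,\kappa\big(L\sqrt J+\sqrt t\big).
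\end{align*}
Lemma \ref{lem:grid} and the hypothesis on $m$ now give $\Delta/(1+\Delta)\lesssim\sqrt{K/c_2}\,\delta$. If $c_2$ is a sufficiently large multiple of $K$, then $\Delta/(1+\Delta)\le\delta/2$, and so $\delta_s\le\Delta\le\delta$.
\end{proof}

\end{document}
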